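\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\on}{\operatorname}
\newcommand{\CC}{\mathbb C}\newcommand{\PP}{\mathbb P}
\newcommand{\cO}{\mathcal O}\newcommand{\cH}{\mathcal H}
\newcommand{\cA}{\mathcal A}\newcommand{\cB}{\mathcal B}
\newcommand{\cG}{\mathcal G}\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}\newcommand{\cS}{\mathcal S}
\newcommand{\cX}{\mathcal X}\newcommand{\cY}{\mathcal Y}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\uP}{{\underline P}}\newcommand{\ul}{{\underline\ell}}
\newcommand{\Den}{\on{Den}}\newcommand{\End}{\on{End}}
\newcommand{\Hom}{\on{Hom}}\newcommand{\Ext}{\on{Ext}}
\newcommand{\Pic}{\on{Pic}}\newcommand{\Gr}{\on{Gr}}
\newcommand{\Bun}{\on{Bun}}\newcommand{\Bs}{\on{Bs}}
\newcommand{\SL}{\mathfrak{sl}}

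\begin{document}

\title[Degree and image of the Hecke-Tyurin parametrization]
{The degree and the image of the Hecke-Tyurin parametrization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the map which sends $N$ lines in $\CC^n$ to the Hecke
modification of the trivial bundle along these lines, at $N$ fixed points
of a curve of genus $g$. For $N=(n+1)g$, its degree does not depend on the
points. It lies between $2^{g-1}$ and the degree of the Grassmannian
$\Gr(n,n+g)$, and we characterize the curves attaining the upper bound by
their Brill-Noether loci. For hyperelliptic curves in any rank, and for
general $k$-gonal curves in rank $2$, we express the degree by a
Verlinde-type sum. For $N\geq 2ng+1$, we show that the image contains all
semistable bundles with the given determinant; this bound is optimal.
These results answer questions of Enriquez and Rubtsov.
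\end{abstract}

\maketitle

\section{Introduction}

\subsection{Hecke modifications at fixed points}

Let $C$ be a smooth connected projective complex curve of genus $g\geq1$,
with canonical bundle $K$, and let $n\geq 2$. Let $\uP=(P_1,\dots,P_N)$ be
distinct points of $C$, and set $D=\sum_iP_i$. For
$\ul\in(\PP^{n-1})^N$, let $\cH_\uP(\ul)$ be the sheaf of $\CC^n$-valued
functions which are regular outside $D$ and have at most a simple pole at
$P_i$, with residue in $\ell_i$. This defines a representable morphism
$$
\cH_\uP:[(\PP^{n-1})^N/SL_n]\to\cB_\uP ,
$$
where $\cB_\uP$ is the stack of rank $n$ bundles $E$ with an isomorphism
$\det E\simeq\cO(D)$. This stack is smooth and irreducible, of dimension
$(n^2-1)(g-1)$. The source has the same dimension when $N=(n+1)g$.

When $N=ng$ and the points move, the construction inverts Tyurin's
parametrization \cite{Tyurin}. Enriquez and Rubtsov \cite{ER} fixed the
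points and took $n=2$, $N=3g$. They proved that $\cH_\uP$ is \'etale with
dense image outside the zeros of an explicit determinant $\Den$
(\cite{ER}, Thm.\ 1.1), and wrote the Hitchin and KZB systems in the
variables $\ell_i$. They left open the degree of $\cH_\uP$ (Remark 1), the
question whether its image contains all stable bundles for large $N$
(Remark 2), and the case of higher rank. We treat the degree and the image
in all ranks.

\subsection{Main results}

In Thms.\ \ref{thm:etale}--\ref{thm:gonal}, we take $N=(n+1)g$.

\subsubsection{Properties of $\cH_\uP$}

Let $\mathfrak p_\ell\subset\SL_n$ be the stabilizer of a line $\ell$. Let
$\Den(\uP,\ul)$ be the determinant of the evaluation map
\begin{equation}\label{ev}
\SL_n\otimes H^0(K)\to
\bigoplus_{i=1}^N(\SL_n/\mathfrak p_{\ell_i})\otimes K_{P_i}
\end{equation}
between spaces of dimension $(n^2-1)g$. For $n=2$, this is the determinant
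of \cite{ER}.

\begin{thm}\label{thm:etale}
For every $C$ and every $\uP$, the \'etale locus of $\cH_\uP$ is nonempty
and equal to $\{\Den(\uP,\ul)\neq0\}$. The degree of $\cH_\uP$ does not
depend on $\uP$.
\end{thm}

We denote this degree by $\delta_n(C)$. It is the number of $SL_n$-orbits
of configurations $\ul$ giving rise to a general bundle of $\cB_\uP$.

\subsubsection{The degree of $\cH_\uP$}

Let $W^r_d\subset\Pic^d(C)$ be the locus of line bundles with at least
$r+1$ independent sections, and let
$$
f_{n,g}=(ng)!\prod_{i=0}^{n-1}\frac{i!}{(g+i)!}
$$
be the Pl\"ucker degree of $\Gr(n,n+g)$. Thus $f_{2,g}$ is the Catalan
number $\frac1{g+1}\binom{2g}g$.

\begin{thm}\label{thm:degree}
1) We have $\delta_n(C)\leq f_{n,g}$. Equality holds if and only if
\begin{equation}\label{BN}
\dim W^r_d\leq n(d-r)-rg\quad
\text{whenever $1\leq r\leq n-1$ and $W^r_d\neq\emptyset$.}
\end{equation}
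In particular, equality holds for a general curve. It holds for all curves
of genus $g$ if and only if $n\geq g$.

2) We have $2^{g-1}\leq\delta_2(C)\leq\delta_3(C)\leq\cdots$. In
particular, $\cH_\uP$ is birational if and only if $g=1$.
\end{thm}

For $n=r+1$, the right side of (\ref{BN}) is the Brill-Noether number. So
the degree is maximal in all ranks exactly when $C$ satisfies the
dimension statement of the Brill-Noether theorem.

\subsubsection{Covers of the projective line}

For $k\geq2$, set
\begin{equation}\label{verlinde}
v_{n,k}(g)=\frac1{(nk)^n}\sum_{\{\zeta_1,\dots,\zeta_n\}}
\left(\frac{(\zeta_1+\dots+\zeta_n)^n}{\zeta_1\cdots\zeta_n}\right)^{g}
\prod_{i<j}|\zeta_i-\zeta_j|^2 ,
\end{equation}
where the sum is over the sets of $n$ distinct $nk$-th roots of unity.

\begin{thm}\label{thm:gonal}
Let $\pi:C\to\PP^1$ have degree $k$. Then $\delta_n(C)\leq v_{n,k}(g)$.
Equality holds in the following cases:

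a) $k=2$, with $n$ and $\pi$ arbitrary;

b) $n=2$, and $\pi$ is a general cover of degree $k$ and genus $g$.
\end{thm}

For $n=2$, grouping the terms of (\ref{verlinde}) according to
$\zeta_1/\zeta_2$ gives
$$
v_{2,k}(g)=\frac1k\sum_{j=1}^{2k-1}\sin^2\frac{j\pi}{2k}
\Big(2\cos\frac{j\pi}{2k}\Big)^{2g},
$$
the number of Dyck paths of length $2g$ and height at most $2k-2$. The map
of \cite{ER} therefore has degree $(3^{g-1}+1)/2$ on a general trigonal
curve, and $2^{g-1}$ on every hyperelliptic curve. So both bounds of
Thm.\ \ref{thm:degree} are attained in rank $2$.

\subsubsection{The image of $\cH_\uP$}

Let $\mu_{\min}(E)$ be the smallest slope of a nonzero quotient bundle of
$E$.

\begin{thm}\label{thm:image}
1) Let $E$ have rank $n$, with $\mu_{\min}(E)>2g$. Then every section of
$\det E$ has the form $s_1\wedge\dots\wedge s_n$, with $s_i\in H^0(E)$.

2) If $N\geq 2ng+1$, then for every $\uP$ the image of $\cH_\uP$ contains
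all semistable bundles of $\cB_\uP$.

3) On every curve, the conclusion of 2) fails for $N=2ng$ and some $\uP$.
For $N=2ng-n-1$ and every $\uP$, the image misses a stable bundle.
\end{thm}

We use ``stable'' in Mumford's sense. In \cite{ER} the word means simple;
Remark \ref{rem:simple} answers the question in that sense too.

\subsection{Comparison with earlier work}

The description of the \'etale locus is a direct extension of that of
\cite{ER}. Wong \cite{Wong} constructed local Hecke parametrizations for
some other groups. Bolognesi and Brivio \cite{BB} studied the fibration of
the moduli space in quotients $(\PP^{n-1})^{ng}/PGL_n$, which corresponds
to $N=ng$.

We compute the degree by studying the base locus of a projection of a
Grassmannian. In rank $2$, this locus corresponds to the resonance of
Aprodu, Farkas, Raicu and Suciu. Their Thm.\ 1.5 in \cite{AFRS} shows that
it is empty for a general bundle of degree $3g$ on a general curve. The
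Catalan value for general curves thus also follows from their theorem and
Lemma \ref{lemma:fibers}. Our sect.\ \ref{sect:count} extends their
parameter count to all ranks. The converse direction needs a different
argument (sect.\ \ref{sect:complete}). The limits of the trivial bundle,
which appear in sect.\ \ref{sect:vary}, were studied in rank $2$ by
Beauville \cite{Beauville}. Thm.\ \ref{thm:gonal} relies on the
Vafa-Intriligator formula (see \cite{MO}) and, for b), on a theorem of
H.~Larson \cite{Larson}.

It was known that the products $s_1\wedge\dots\wedge s_n$ \emph{span}
$H^0(\det E)$ in the range of Thm.\ \ref{thm:image}. This follows from
Butler's work \cite{Butler}; see also Teixidor i Bigas \cite{Teixidor} for
general bundles of degree $\geq 2ng+1$. To describe the image of $\cH_\uP$,
one needs every section to be a single product.

\subsection{Open problems}

1) We do not obtain a formula for $\delta_n(C)$ on every curve. For
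$n\geq3$, the case of general $k$-gonal curves remains open, and
(\ref{verlinde}) is not always the answer (Remark \ref{rem:trigonal}).

2) Do hyperelliptic curves minimize $\delta_n$ in every rank?

3) For stable bundles alone, Thm.\ \ref{thm:image} places the optimal
bound on $N$ between $2ng-n$ and $2ng+1$. We do not determine it.

\section{Properties of $\cH_\uP$ (proof of Thm.\ \ref{thm:etale})}

\subsection{The fibers of $\cH_\uP$}

For a bundle $E$ of rank $n$, consider
$$
w_E:\Gr(n,H^0(E))\dashrightarrow|\det E|,\qquad
\langle s_1,\dots,s_n\rangle\mapsto\on{div}(s_1\wedge\dots\wedge s_n).
$$
This is the Pl\"ucker embedding followed by a linear projection. We regard
it as defined outside the base locus $\Bs(E)$, which consists of the $V$
such that $V\otimes\cO\to E$ is not injective.

\begin{lemma}\label{lemma:fibers}
For any $N$, the fiber of $\cH_\uP$ over $E$ is in bijection with
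$w_E^{-1}(D)$.
\end{lemma}

\begin{proof}
The fiber is the set of trivial subsheaves $E'\subset E$ of rank $n$ with
$E/E'\simeq\cO_D$. Such a subsheaf is determined by $V=H^0(E')$. As $D$ is
reduced, the cokernel of $V\otimes\cO\to E$ is isomorphic to $\cO_D$
exactly when the determinant of this map has divisor $D$.
\end{proof}

From now on, and until sect.\ \ref{sect:image}, we have $N=(n+1)g$.

\subsection{The \'etale locus}

\begin{lemma}\label{lemma:den}
$\cH_\uP$ is \'etale at $\ul$ if and only if $\Den(\uP,\ul)\neq0$.
\end{lemma}

\begin{proof}
Set $E=\cH_\uP(\ul)$. The sheaves of traceless endomorphisms
$\End_0\cO^n$ and $\End_0E$ have the same generic fiber. Let $\cP$ be
their intersection and $\cA$ their sum. The sections of $\cP$ are the
$\varphi\in\SL_n\otimes\cO$ with $\varphi(P_i)\in\mathfrak p_{\ell_i}$.
The trace form identifies $\cA^*$ with $\cP$.

The space $H^1(\cP)$ classifies the first order deformations of
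$\cO^n\subset E$ with fixed determinants. Those obtained by moving $\ul$
form the kernel of the surjection $H^1(\cP)\to H^1(\End_0\cO^n)$. So
$\cH_\uP$ is smooth at $\ul$, or equivalently \'etale, if and only if
$$
H^1(\cP)\to H^1(\End_0\cO^n)\oplus H^1(\End_0E)
$$
is onto. The cokernel of this map is $H^1(\cA)$. Its dual
$H^0(\cP\otimes K)$ is the kernel of (\ref{ev}).
\end{proof}

\begin{lemma}\label{lemma:frame}
Assume that $D=D_0+\dots+D_n$, with $\deg D_j=g$ and $H^0(K(-D_j))=0$. Let
$o_0,\dots,o_n$ be a projective frame of $\PP^{n-1}$, and set
$\ell_i=o_j$ for $P_i\in D_j$. Then $\Den(\uP,\ul)\neq0$.
\end{lemma}

\begin{proof}
Let $\varphi$ be in the kernel of (\ref{ev}). Its image in
$(\SL_n/\mathfrak p_{o_j})\otimes H^0(K)$ vanishes on $D_j$, and so is
zero. Hence $\varphi$ takes values in $\bigcap_j\mathfrak p_{o_j}=0$.
\end{proof}

\subsection{Dependence on $\uP$}\label{sect:vary}

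Let $T\subset C^N$ be the set of families of distinct points. The
$\cB_\uP$ form an irreducible stack $\cB$, smooth over $T$. Let $\cX$ be
the stack of triples $(\uP,E',\ul)$, where $E'\in\Bun_{SL_n}$ and $\ell_i$
is a line in $E'_{P_i}$. Both the projection $\cX\to T\times\Bun_{SL_n}$
and the Hecke modification $\cX\to\cB$ are bundles with fiber
$(\PP^{n-1})^N$. Let $\cY\subset\cX$ be the locus where $E'$ is trivial.
Then $\cY\to\cB$ is the family of the maps $\cH_\uP$. It is \'etale at a
point if and only if the corresponding $\cH_\uP$ is. Let $\mathcal R$ be
the locus where it is not \'etale.

The trivial bundle is a locally closed point of $\Bun_{SL_n}$, of
dimension $1-n^2$. Its boundary is closed, of smaller dimension. Let
$\partial\cY$ be the preimage of this boundary in $\cX$. For every $\uP$,
\begin{equation}\label{boundary}
\dim(\partial\cY)_\uP<1-n^2+N(n-1)=\dim\cB_\uP .
\end{equation}
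Since $\mathcal R\cup\partial\cY$ is closed in $\cX$, its image $\Delta$
is closed in $\cB$. By (\ref{boundary}), and by generic smoothness applied
to $\cH_\uP$, the set $\Delta$ contains no fiber $\cB_\uP$.

Over the connected stack $\cB\setminus\Delta$, the map $\cY\to\cB$ is
proper and \'etale, so its degree is constant. This degree is positive by
Lemma \ref{lemma:frame}, which applies to a general $\uP$. As
$\cB\setminus\Delta$ meets every $\cB_\uP$, Thm.\ \ref{thm:etale}
follows. \hfill\qed\medskip

Below, a \emph{general} bundle $E$ of rank $n$ and degree $N$ is one
outside a countable union of proper closed substacks. It satisfies
$H^1(E)=0$, $h^0(E)=n+g$ and $\dim|\det E|=ng$. By the above and Lemma
\ref{lemma:fibers},
\begin{equation}\label{delta:w}
\delta_n(C)=\deg\big(w_E:\Gr(n,n+g)\dashrightarrow\PP^{ng}\big).
\end{equation}
We will also use Riemann-Roch in the form
\begin{equation}\label{chi}
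\chi(F,E)=(n+g)\on{rk}F-n\deg F ,
\end{equation}
where $\chi=\dim\Hom-\dim\Ext^1$.

\section{Curves of maximal degree (proof of the first part of
Thm.\ \ref{thm:degree})}

\subsection{The upper bound}

Let $E$ be general, and let $D$ be general in $|\det E|$. The set
$w_E^{-1}(D)\cup\Bs(E)$ is a linear section of the Grassmannian. By
B\'ezout's inequality (\cite{Fulton}, Example 8.4.2), it has at most
$f_{n,g}$ irreducible components. The $\delta_n(C)$ points of
$w_E^{-1}(D)$ are among them. So $\delta_n(C)\leq f_{n,g}$, and the
inequality is strict if $\Bs(E)\neq\emptyset$. If $\Bs(E)=\emptyset$, then
$w_E$ is finite of degree $f_{n,g}$.

We must therefore show that $\Bs(E)$ is empty if and only if (\ref{BN})
holds. Set $c(r,d)=n(d-r)-rg$. Let $G^r_d$ be the projective scheme of
linear series $(A,U)$, with $\deg A=d$, $U\subset H^0(A)$ and
$\dim U=r+1$. If $(A,U)$ has no base point, set
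$$
F_{A,U}=\on{coker}(A^{-1}\to U^*\otimes\cO).
$$
This bundle has rank $r$ and determinant $A$. By (\ref{chi}),
$\chi(F_{A,U},E)=-c(r,d)$.

\subsection{Subsheaves of a general bundle}\label{sect:count}

\begin{lemma}\label{lemma:count}
Let $(F_z)$ be a family of bundles of fixed rank and degree, parametrized
by a countable union $\cZ$ of stacks of finite type, such that
$\on{Aut}(z)\to\on{Aut}(F_z)$ is injective. If $\dim\cZ+\chi(F_z,E)<0$,
then a general $E$ has no subsheaf isomorphic to one of the $F_z$.
\end{lemma}

\begin{proof}
Consider the stack of pairs formed by $z$ and an exact sequence
$0\to F_z\to E\to Q\to0$. The coherent sheaves $Q$ form a stack of
dimension $-\chi(Q,Q)$. For fixed $z$ and $Q$, the extensions form a stack
of dimension $-\chi(Q,F_z)$. The total dimension is thus at most
$\dim\cZ-\chi(Q,E)$. This is smaller than the dimension $-\chi(E,E)$ of
the stack of all $E$, and the map to the latter stack is representable.
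\end{proof}

\begin{prop}
If (\ref{BN}) holds, then $\Bs(E)=\emptyset$ for general $E$.
\end{prop}

\begin{proof}
Let $1\leq r\leq n-1$. For $p\in C$, the map $A\mapsto A(-jp)$ embeds
$W^{r+j}_d$ in $W^r_{d-j}$. So the part of $G^r_d$ where $h^0(A)=r+1+j$ is
empty or has dimension at most $c(r,d-j)+(r+1)j\leq c(r,d)$. Taking scalar
automorphisms into account, the stack of base point free series has
dimension at most $c(r,d)-1$. By Lemma \ref{lemma:count}, $E$ contains no
$F_{A,U}$.

Suppose that $V\in\Bs(E)$. Take a minimal subspace $V'\subset V$ such that
$V'\otimes\cO\to E$ is not injective, and write $\dim V'=r+1$. Then
$1\leq r\leq n-1$. By minimality, the kernel is a line subbundle $A^{-1}$,
and the induced map $V'^*\to H^0(A)$ is injective. The image of
$V'\otimes\cO$ in $E$ is then $F_{A,V'^*}$, a contradiction.
\end{proof}

\subsection{Complete families of bundles without sections}
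\label{sect:complete}

The converse rests on the next lemma. For line bundles, it is a case of
the positivity of Picard bundles \cite{FL}. For $c=0$, it is close to an
argument of Faltings \cite{Faltings}.

\begin{lemma}\label{lemma:complete}
Let $Z$ be a smooth connected projective variety and $\cG$ a vector bundle
on $Z\times C$, with $H^0(C,\cG_z)=0$ for all $z\in Z$. Set
$c=-\chi(\cG_z)$. Then the image of
$\phi:Z\to\Pic(C)$, $z\mapsto\det\cG_z$, has dimension at most $c$.
\end{lemma}

\begin{proof}
Let $\on{pr}$ be the projection to $Z$. We have
$R\on{pr}_*\cG=\cQ[-1]$, where $\cQ$ is locally free of rank $c$. For
$p\in C$, set $\cG^p=\cG|_{Z\times p}$ and choose a local coordinate at
$p$. The sequence $0\to\cG\to\cG(p)\to\cG^p\to0$ and the restriction map
$R\on{pr}_*\cG\to\cG^p$ give elements
$$
\alpha_p\in\Hom(\cG^p,\cQ),\qquad \beta_p\in\Ext^1(\cQ,\cG^p).
$$
Up to sign, $\beta_q\alpha_p$ is the class of the extension
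$$
0\to\cG^q\to\on{pr}_*\big(\cG(p)/\cG(-q)\big)\to\cG^p\to0 .
$$
If $p\neq q$, this extension splits. If $p=q$, its class is the
Kodaira-Spencer class at $p$ of the family $(\cG^x)_{x\in C}$ of bundles
on $Z$. So $\tau_p=\on{tr}(\beta_p\alpha_p)\in H^1(Z,\cO)$ is, up to sign,
the derivative at $p$ of $x\mapsto\det\cG^x$.

Let $p_0,\dots,p_c$ be distinct points. Since $\cQ$ has rank $c$, the
antisymmetrizer $\on{Alt}=\sum_\sigma\on{sgn}(\sigma)\sigma$ of
$\cQ^{\otimes(c+1)}$ is zero. Expand the identity
$$
(\beta_{p_0}\otimes\dots\otimes\beta_{p_c})\circ\on{Alt}\circ
(\alpha_{p_0}\otimes\dots\otimes\alpha_{p_c})=0 .
$$
Each term with $\sigma\neq1$ has a factor $\beta_{p_i}\alpha_{p_j}$ with
$i\neq j$, and vanishes. Therefore
$\bigotimes_i\beta_{p_i}\alpha_{p_i}=0$. Taking the trace in each factor,
we get
\begin{equation}\label{cup}
\tau_{p_0}\cup\dots\cup\tau_{p_c}=0\quad\text{in }H^{c+1}(Z,\cO).
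\end{equation}

Let $J$ be the component of $\Pic(C)$ containing $\phi(Z)$, and
$\mathcal L$ a Poincar\'e bundle on $J\times C$. Then $\det\cG^x$ and
$\phi^*\mathcal L^x$ differ by a line bundle independent of $x$. Hence
$\tau_p=\pm\phi^*t_p$, where $t_p\in H^1(J,\cO)$ is tangent to the
Abel-Jacobi curve $x\mapsto\mathcal L^x$. The $t_p$ span $H^1(J,\cO)$. By
(\ref{cup}), $\phi^*$ vanishes on
$H^{c+1}(J,\cO)=\bigwedge^{c+1}H^1(J,\cO)$. By Hodge symmetry, it vanishes
on holomorphic $(c+1)$-forms. So $d\phi$ has rank at most $c$.
\end{proof}

\begin{prop}
If (\ref{BN}) fails, then $\Bs(E)\neq\emptyset$.
\end{prop}

\begin{proof}
For some $1\leq r\leq n-1$ and some $d$, the scheme $G^r_d$ has an
irreducible component $Z$ with $\dim Z>c(r,d)$. Fix $r$, and take $d$
minimal.

No series of $Z$ has a base point. Indeed, the pairs (series, base point)
form the zero locus in $Z\times C$ of a section of a bundle of rank $r+1$,
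and this locus injects into $G^r_{d-1}\times C$. If it were nonempty, we
would get $\dim G^r_{d-1}\geq\dim Z-r-1>c(r,d-1)$.

If $(A,U)\in Z$ lies on no other component, then $Z$ contains
$\Gr(r+1,H^0(A))$. As no member of this Grassmannian has a base point,
$U=H^0(A)$. Hence $Z\to\Pic^d(C)$ is generically injective.

The bundles $F_{A,U}^*\otimes E$ have Euler characteristic $-c(r,d)$ and
determinant $A^{-n}\otimes(\det E)^r$. Lemma \ref{lemma:complete}, applied
to a resolution of $Z$, shows that one of them has a nonzero section. Such
a section is an element of the kernel of
$U\otimes H^0(E)\to H^0(A\otimes E)$. Write it as
$\sum_{i=1}^ma_i\otimes s_i$ with $m$ minimal. Then $m\leq r+1\leq n$, and
the $s_i$ are independent over $\CC$ but dependent over $\CC(C)$. Any
$n$-dimensional subspace of $H^0(E)$ containing them lies in $\Bs(E)$.
\end{proof}

\subsection{Curves satisfying (\ref{BN})}

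On a general curve, a nonempty $W^r_d$ has dimension at most
$(r+1)(d-r)-rg\leq c(r,d)$ (\cite{ACGH}, Chap.\ V).

Let now $C$ be arbitrary and $n\geq g$. If $d\geq g+r$, then
$c(r,d)\geq g$. If $d<g+r$ and $W^r_d\neq\emptyset$, the theorems of
Clifford and Martens (\cite{ACGH}, Chaps.\ III, IV) give
$$
\dim W^r_d\leq d-2r\leq g(d-2r)\leq c(r,d).
$$
Finally, if $n<g$, then $c(1,2)<0$, so (\ref{BN}) fails on hyperelliptic
curves. \hfill\qed

\section{Lower bounds (proof of the second part of
Thm.\ \ref{thm:degree})}

\subsection{Rank two}

We use the degeneration of $C$ to a monomial curve (see \cite{Pinkham}).
Let $p\in C$ not be a Weierstrass point, and set $R_m=H^0(\cO(mp))$. The
scheme
$$
\on{Proj}\bigoplus_{j\geq0}\Big(\sum_{m\leq j}\epsilon^mR_m[\epsilon]\Big)
$$
is flat and projective over $\CC[\epsilon]$. Its fibers at $\epsilon\neq0$
are isomorphic to $C$. Its special fiber $C_0$ is
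$\on{Spec}(\CC+t^{g+1}\CC[t])$, completed by a smooth point $t=\infty$.
Let $\nu:\PP^1\to C_0$ be the normalization.

Call a bundle on $\PP^1$ balanced if the degrees of its line summands
differ by at most $1$. Let $G$ be balanced of rank $2$ and degree $g-2$.
Then $H^1(G)=0$, and $U=H^0(G)$ has dimension $g$. Set
$\widetilde E=G((g+1)[0])$, which has degree $3g$. Let
$(\sigma_1,\sigma_2)$ be a general basis of the $\CC[t]/t^{g+1}$-module
$\widetilde E/G$. Let $E_0\subset\nu_*\widetilde E$ be the preimage of
$\CC\sigma_1+\CC\sigma_2$. This is a vector bundle on $C_0$, with
$H^1(E_0)=H^1(\det E_0)=0$ and
$$
H^0(E_0)=\CC s_1\oplus\CC s_2\oplus U,\qquad
H^0(\det E_0)=\CC\,s_1\wedge s_2\oplus U'.
$$
Here $s_i$ lifts $\sigma_i$, and $U'\subset H^0(\PP^1,\cO(3g))$ is spanned
by $t^{g+1},\dots,t^{3g}$. On the affine chart formed by the planes
$\langle s_1+u_1,s_2+u_2\rangle$, the map $w_{E_0}$ is
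$$
\Phi:U^2\to U',\qquad
\Phi(u_1,u_2)=s_1\wedge u_2+u_1\wedge s_2+u_1\wedge u_2 .
$$
The last term is divisible by $t^{2g+2}$. So the first $g+1$ coordinates
of $\Phi$ are linear and the other $g-1$ are quadratic. Their leading
forms vanish when
\begin{equation}\label{leading}
u_1\wedge u_2=0,\qquad
\sigma_1\wedge u_2+u_1\wedge\sigma_2\equiv0\pmod{t^{2g+2}}.
\end{equation}

We claim that (\ref{leading}) has no nonzero solution. Let
$(u_1,u_2)\neq0$ satisfy the first equation, and let $j$ be the smaller of
the orders of $u_1,u_2$ at $0$, as sections of $G$. Both sections lie in a
line subbundle $\cO(e)\subset G$, with $e\geq j$. As $G$ is balanced,
these subbundles depend on at most $g-2e-1$ parameters. Up to a scalar,
the pairs therefore depend on at most
$$
(g-2e-1)+2(e-j+1)-1=g-2j
$$
parameters. For each pair, the second equation imposes $g+1-j$ independent
linear conditions on $(\sigma_1,\sigma_2)$. Since $g-2j<g+1-j$, the claim
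follows.

By B\'ezout's theorem, $\Phi$ is finite of degree $2^{g-1}$. So some fiber
of $w_{E_0}$ contains $2^{g-1}$ points at which $w_{E_0}$ is a local
isomorphism. Vector bundles on curves are unobstructed, so $E_0$ deforms,
together with $C_0$, to a general bundle on $C$. The spaces of sections of
the bundle and of its determinant form vector bundles over the base, since
the $H^1$ vanish. By the implicit function theorem, the $2^{g-1}$ points
persist. Then (\ref{delta:w}) gives $\delta_2(C)\geq2^{g-1}$.

\subsection{Increasing the rank}

Take $\uP$ general, and let $\uP^+$ be obtained by adding the points of a
general effective divisor $\Gamma$ of degree $g$. Let $E\in\cB_\uP$ be
general, and write $w_E^{-1}(D)=\{V_1,\dots,V_{\delta_n(C)}\}$. For an
extension
\begin{equation}\label{plus}
0\to\cO(\Gamma)\to E^+\to E\to0,
\end{equation}
let $V_a^+$ be the preimage of $V_a$ in $H^0(E^+)$. As
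$h^0(\cO(\Gamma))=1$ and $h^1(\cO(\Gamma))=0$, the $V_a^+$ are distinct
points of the fiber of $\cH_{\uP^+}$ over $E^+$.

Fix a line $o\subset\CC^{n+1}$. Consider the configurations in $\PP^n$
which equal $o$ at the points of $\Gamma$ and differ from $o$ at the
$P_i$. They form an irreducible family, on which $\Den$ is not identically
zero by Lemma \ref{lemma:frame}. Projection from $o$ maps this family onto
$(\PP^{n-1})^N$. As $E$ is general, the configuration attached to $V_a$
has a lift with $\Den\neq0$. The Hecke modification along this lift is an
extension (\ref{plus}) for which $V_a^+$ is an \'etale point.

This condition on the extension class is open. So for a general extension,
all the $V_a^+$ are \'etale points. They persist in nearby fibers, whence
$\delta_{n+1}(C)\geq\delta_n(C)$. The statement on birationality follows,
since $f_{n,1}=1$. \hfill\qed

\section{Covers of $\PP^1$ (proof of Thm.\ \ref{thm:gonal})}

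\subsection{A Quot scheme}

Let $E$ be general, and set $G=\pi_*E$. A general bundle of any rank and
degree has $h^0h^1=0$, because this holds for a sum of general line
bundles whose degrees differ by at most $1$. Applying this to all
$E\otimes\pi^*\cO(j)$, we see that $G$ is balanced:
$$
G=\cO(a)^{nk-b}\oplus\cO(a-1)^b,\qquad 0\leq b<nk,\qquad nk(a+1)-b=n+g .
$$

Let $Q$ be the Quot scheme of subsheaves $S\subset G$ of rank $n$ and
degree $0$, and $\cS$ its universal subsheaf. The spaces $\Ext^1(S,G)$ and
$\Ext^1(S,G/S)$ are quotients of $\Ext^1(G,G)=0$. So $Q$ is smooth of
dimension $\chi(S,G/S)=ng$, and the Kodaira-Spencer map
$\Hom(S,G/S)\to\Ext^1(S,S)$ is onto. The locus where $S$ is trivial is
therefore dense in $Q$. It is an open subset of $\Gr(n,H^0(E))$.

The line bundle $\det\cS^*$ is the pull-back of a line bundle $\lambda$ on
$Q$. It is globally generated, because
$\lambda^{-1}\to H^0(\bigwedge^nG)\otimes\cO_Q$ vanishes nowhere. The
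determinant of $\pi^*\cS\to E$ gives a map
$\lambda^{-1}\to H^0(\det E)\otimes\cO_Q$, which represents $w_E$. Hence
$$
\delta_n(C)\leq\int_Qc_1(\lambda)^{ng},
$$
with equality if
\begin{equation}\label{inj}
\pi^*S\to E\ \text{ is injective for every }S\in Q .
\end{equation}

\begin{lemma}
We have $\int_Qc_1(\lambda)^{ng}=v_{n,k}(g)$.
\end{lemma}

\begin{proof}
Let $Q'$ be the smooth Quot scheme of subsheaves of $\cO_{\PP^1}^{nk}$ of
rank $n$ and degree $-d$, and let $x\in\PP^1$. We use the Vafa-Intriligator
formula in genus $0$ (\cite{MO}, Thm.\ 3). It says that a symmetric
polynomial $\Psi$ of degree $\dim Q'$ in the Chern roots of $\cS_x^*$ has
integral
$$
(-1)^{\binom n2+d(n-1)}(nk)^{-n}\sum_{\{\zeta_1,\dots,\zeta_n\}}
\Psi(\zeta)\prod_i\zeta_i\prod_{i<j}(\zeta_i-\zeta_j)^2 ,
$$
with the same index set as in (\ref{verlinde}).

Now $G(-a)$ is the kernel of a surjection $\cO^{nk}\to\CC_x^b$. Take
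$d=na$, so that $d(n-1)$ is even and $\dim Q'=ng+nb$. Then $Q$ is the zero
scheme in $Q'$ of a section of $(\cS_x^*)^{\oplus b}$, and has the
expected codimension. So we take
$\Psi=(\sum\zeta_i)^{ng}(\prod\zeta_i)^b$. The lemma follows from
$b\equiv-n-g\pmod{nk}$ and
$$
(-1)^{\binom n2}\prod_i\zeta_i^{1-n}\prod_{i<j}(\zeta_i-\zeta_j)^2
=\prod_{i<j}|\zeta_i-\zeta_j|^2 .
$$
\end{proof}

It remains to prove (\ref{inj}) in cases a) and b).

\subsection{The case $k=2$}

Write $\CC(C)=\CC(\PP^1)(y)$ with $y^2\in\CC(\PP^1)$. View the generic
fiber $S_\eta$ of $S$ as a $\CC(\PP^1)$-subspace of the generic fiber of
$E$. Suppose that $\pi^*S\to E$ is not injective. Then
$S_\eta\cap yS_\eta$ is a $\CC(C)$-subspace of dimension $m\geq1$. Let
$F_0\subset E$ be the corresponding subbundle, and $f$ its degree.

Let $S'$ be the image of $S$ in $\pi_*(E/F_0)$. It has rank $u=n-2m$; let
$s$ be its degree. The kernel of $S\to S'$ has degree $-s$ and full rank
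in $\pi_*F_0$, which has degree $f-m(g+1)$. Therefore
\begin{equation}\label{fs}
f+s\geq m(g+1).
\end{equation}
Since $S'_\eta\cap yS'_\eta=0$, the map $\pi^*S'\to E/F_0$ is injective.
So $E$ has a subsheaf $F$ with an exact sequence
$0\to F_0\to F\to\pi^*S'\to0$.

The stack $\cZ$ of triples ($F_0$, $S'$, extension) has dimension
$$
m^2(g-1)-u^2+\big(2sm-uf+um(g-1)\big).
$$
By (\ref{chi}) and (\ref{fs}),
\begin{align*}
\dim\cZ+\chi(F,E)&=(m+u)\big(m(g-1)+n+g-2(f+s)\big)-u^2\\
&\leq-m^2-(m+u)(m-1)g<0 .
\end{align*}
This contradicts Lemma \ref{lemma:count}.

\subsection{The case $n=2$}

We use Thm.\ 1.2 of \cite{Larson}. For a general cover $\pi$ and a bundle
$G'$ on $\PP^1$, it says that the locus of line bundles $A$ with
$\pi_*A\simeq G'$ is empty or has dimension $g-h^1(\End G')$.

If $\pi^*S\to E$ is not injective, its image is an invertible subsheaf $A$,
and $S\subset\pi_*A$. Set $d=\deg A$. As $\Ext^1(S,\pi_*A/S)$ is a quotient
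of $H^1(\End\pi_*A)$,
$$
h^1(\End\pi_*A)\geq-\chi(S,\pi_*A/S)=2g+2-2d .
$$
The line bundles satisfying this inequality form a stack of dimension at
most $2d-g-3$. Since $\chi(A,E)=g+2-2d$, this again contradicts Lemma
\ref{lemma:count}. \hfill\qed

\begin{remark}\label{rem:trigonal}
Let $n=k=3$ and $g=5$. Then $G=\cO^8\oplus\cO(-1)$, so $Q=\Gr(3,8)$ and
$v_{3,3}(5)=f_{3,5}$. But $K\otimes\pi^*\cO(-1)\in W^2_5$ and $c(2,5)=-1$.
Hence $\delta_3(C)<v_{3,3}(5)$.
\end{remark}

\section{The image of $\cH_\uP$ (proof of Thm.\ \ref{thm:image})}
\label{sect:image}

Let $\wedge:H^0(E)^n\to H^0(\det E)$ be the exterior product. We will
often use that a general line bundle of degree $\geq g-1$ is nonspecial,
and that one of degree $\geq g+1$ is globally generated.

\subsection{A criterion for surjectivity}

The following is a nonlinear form of Castelnuovo's base point free pencil
trick.

\begin{lemma}\label{lemma:submersion}
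Let $0\to F\to E\to B\to0$ be exact, with $B$ a line bundle. Assume that
$H^1(F(-p))=0$ for all $p\in C$, and that $H^1(F^*\otimes B)=0$. Then
$\wedge$ is surjective.
\end{lemma}

\begin{proof}
The bundle $F$ is globally generated of rank $n-1$, so $n$ general sections
$s_1,\dots,s_n$ generate it. Their signed minors $a_i\in H^0(\det F)$
define the first map of an exact sequence
$0\to\det F^*\to\cO^n\to F\to0$. Dualizing and twisting, we get
$$
0\to F^*\otimes B\to B^{\oplus n}\xrightarrow{(a_i)}\det E\to0 .
$$
We have $s_1\wedge\dots\wedge s_n=0$. The differential of $\wedge$ at
$(s_i)$ is the composite
$$
H^0(E)^n\to H^0(B)^n\xrightarrow{(a_i)}H^0(\det E).
$$
It is onto, because $H^1(F)=H^1(F^*\otimes B)=0$. So the image of $\wedge$
contains a neighborhood of $0$. It is also stable under multiplication by
scalars.
\end{proof}

\subsection{Nowhere vanishing sections}

\begin{lemma}\label{lemma:section}
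Let $G$ be a bundle of rank $n\geq2$ with $\mu_{\min}(G)>g-1$. Then either
$G\simeq M^{\oplus n}$ for a line bundle $M$ of degree $g$, or
$G\otimes\xi$ has a nowhere vanishing section for general
$\xi\in\Pic^0(C)$.
\end{lemma}

\begin{proof}
Choose a dense open subset $\Omega\subset\Pic^0(C)$ on which the following
hold: $h=h^0(G\otimes\xi)$ is constant; the rank of the subsheaf generated
by the sections is constant; and the divisor $\Gamma_\xi$ of their common
zeros defines a morphism $\Omega\to C^{(e)}$ for some $e\geq0$. We have
$h\geq\chi(G)>0$.

\emph{a) The case $e>0$.} We prove that $G\simeq M^{\oplus n}$ with
$\deg M=g$, by induction on $n\geq1$. Let $Y$ be the closure of
$\{\xi(-\Gamma_\xi)\}$ in $\Pic^{-e}(C)$. It is irreducible, and
$h^0(G\otimes\eta)\geq h$ for $\eta\in Y$. Let $\eta\in Y$ and
$\Gamma\in C^{(e)}$ be such that $\xi=\eta(\Gamma)\in\Omega$. Then all
sections of $G\otimes\xi$ vanish on $\Gamma$, so $\Gamma=\Gamma_\xi$. The
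addition map
$$
Y\times C^{(e)}\to\Pic^0(C)
$$
is therefore bijective over $\Omega$, hence birational. Both $C^{(e)}$ and
$\Pic^0(C)$ have $g$ independent holomorphic $1$-forms, so a resolution of
$Y$ has none. As $Y$ lies in an abelian variety, it is a point $M^{-1}$.
Thus $\deg M=e=g$ and $\dim\Hom(M,G)=h$.

Let $M'$ be the saturation of the image of a nonzero map $M\to G$. For
general $\xi$, the sections of $M'\otimes\xi$ vanish on $\Gamma_\xi$. So
$\deg M'\leq g$, and $M'=M$. This settles the case $n=1$. Let $n>1$. Since
$H^1(M\otimes\xi)=0$, the sections of $(G/M)\otimes\xi$ lift, and they too
vanish on $\Gamma_\xi$. By induction, $G/M\simeq M_1^{\oplus(n-1)}$ with
$\deg M_1=g$. Hence $\dim\Hom(M,G)=h=n$. This forces $M_1\simeq M$ and
splits the extension.

\emph{b) The case $e=0$.} Suppose first that the sections generate a
subsheaf of rank $\geq2$. Vanishing at a point then imposes at least one
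condition, and at least two for all but finitely many points. So a general
section vanishes nowhere. The same conclusion is clear if $h=1$.

In the remaining case, $h\geq2$, and for $\xi\in\Omega$ all sections lie in
$M_\xi\otimes\xi$, where $M_\xi$ is a line subbundle of $G$. Fix one of
these subbundles, $M$. If $\xi\in\Omega$ and $M\otimes\xi$ is effective,
then $M_\xi=M$, and $h^0(M\otimes\xi)=h\geq2$. A general effective divisor
of degree $\deg M$ therefore moves, so $\deg M>g$. Then $M_\xi=M$ for all
$\xi\in\Omega$, and $H^1(M\otimes\xi)=0$ for general $\xi$. It follows that
$H^0((G/M)\otimes\xi)=0$. This contradicts $\chi(G/M)>0$.
\end{proof}

Call a bundle \emph{exceptional} if it has the form $M^{\oplus m}$, with
$m\geq2$ and $M$ a line bundle of degree $2g+1$.

\subsection{Proof of 1) for nonexceptional bundles}

By Lemma \ref{lemma:section}, a general $A\in\Pic^{g+1}(C)$ is a subbundle
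of $E$. We have $\mu_{\min}(E/A)>2g$.

Let us show that for $n\geq3$ and general $A$, the quotient $E/A$ is not
exceptional. Suppose that $E/A_0\simeq M_0^{\oplus(n-1)}$ is exceptional
for one subbundle $A_0$ of degree $g+1$. For general
$M\in\Pic^{2g+1}(C)$,
$$
\dim\Hom(E,M)\leq\dim\Hom(A_0,M)=1<n-1 .
$$
So the $M$ such that $M^{\oplus(n-1)}$ is a quotient of $E$ lie in a proper
closed subset of $\Pic^{2g+1}(C)$. The corresponding kernels
$\det E\otimes M^{1-n}$ then lie in a proper closed subset of
$\Pic^{g+1}(C)$.

By induction, $E$ has a subbundle $F$ which is an iterated extension of
nonspecial, globally generated line bundles $A_1,\dots,A_{n-1}$ of degree
$g+1$. Hence $H^1(F(-p))=0$ for all $p$. For $B=E/F$, we have
$$
\deg(A_i^{-1}\otimes B)=\deg E-n(g+1)\geq n(g-1)+1\geq2g-1 .
$$
So $H^1(F^*\otimes B)=0$, and Lemma \ref{lemma:submersion} applies.

\subsection{Proof of 1) for exceptional bundles}

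Let $E=M^{\oplus n}$, with $\deg M=2g+1$.

\subsubsection{The case $n\geq3$}

Let $R$ be a general line bundle of degree $g+2$, so that $h^0(R)=3$. Let
$G$ be the kernel of $H^0(R)\otimes\cO\to R$. We obtain an exact sequence
$0\to F\to E\to B\to0$ with
$$
F=(G\oplus\cO^{n-3})\otimes M,\qquad B=R\otimes M .
$$
The bundle $F^*\otimes B$ is a quotient of $R^{\oplus n}$, so its $H^1$
vanishes.

For general $q\in C$, the system $|R(-q)|$ is a base point free pencil.
This gives an exact sequence $0\to R^{-1}(q)\to G\to\cO(-q)\to0$. Fix
$p\in C$. We have $H^1(M(-p-q))=0$ for degree reasons. The group
$H^1(M\otimes R^{-1}(q-p))$ vanishes for $q=p$, because $M\otimes R^{-1}$
is general of degree $g-1$. So it vanishes for general $q$. Therefore
$H^1(F(-p))=0$, and Lemma \ref{lemma:submersion} applies.

\subsubsection{The case $n=2$}

We must write a given $s\in H^0(M^2)$ as $ab+cd$, with
$a,b,c,d\in H^0(M)$. The bundle $M$ embeds $C$ in $\PP^{g+1}$. Let $a$ be a
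general section, and $\Gamma$ its divisor. By the general position theorem
(\cite{ACGH}, Chap.\ III), any $g+1$ of the $2g+1$ points of $\Gamma$ are
linearly independent. So a nonzero element of $U=H^0(M)/\CC a$ vanishes at
no more than $g$ of them. Multiplication therefore defines a morphism
$$
\PP(U)\times\PP(U)=\PP^g\times\PP^g\to\PP\big(H^0(M^2|_\Gamma)\big)=\PP^{2g}.
$$
It pulls $\cO(1)$ back to an ample bundle, so it is finite, hence onto.
Thus $s-cd$ vanishes on $\Gamma$ for some $c,d$, and is then of the form
$ab$. This completes the proof of 1).

\subsection{Proof of 2) and 3)}

A semistable bundle of degree $N\geq2ng+1$ has $\mu_{\min}>2g$. So 2)
follows from 1) and Lemma \ref{lemma:fibers}.

Let $N=2ng$. Take $M=K(p+q)$ with $p\neq q$, and $E=M^{\oplus n}$, which is
semistable. The evaluations at $p$ and at $q$ are proportional on $H^0(M)$,
and hence on the span of the image of $\wedge$. As $M^n$ is very ample,
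this span is a proper subspace of $H^0(M^n)$. So a general $D\in|M^n|$ is
reduced and is not in the image of $w_E$.

Let $N=2ng-n-1$, and choose $p\notin D$. Let $F$ be stable of rank $n-1$
and degree $-1$. Take a nonsplit extension $0\to F\to E_1\to\cO\to0$. A
nonzero subsheaf of $E_1$ of degree $\geq0$ would split it, so $E_1$ is
stable. Choose $\det F$ so that $E=E_1\otimes K(p)$ has determinant
$\cO(D)$. All sections of the quotient $K(p)$ of $E$ vanish at $p$. So every
divisor in the image of $w_E$ contains $p$, and $E$ is not in the image of
$\cH_\uP$. \hfill\qed

\begin{remark}\label{rem:simple}
Let $E$ be a simple bundle of rank $2$ which is not semistable, with
Harder-Narasimhan sequence $0\to M_1\to E\to M_2\to0$. Then
$\Hom(M_2,M_1)=0$, so $\deg M_1-\deg M_2\leq g-1$ and
$\mu_{\min}(E)\geq(N-g+1)/2$. Hence for $n=2$ and $N\geq5g$, the image of
$\cH_\uP$ contains all simple bundles of $\cB_\uP$.
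\end{remark}

\end{document}
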